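# A short proof of the Lascoux–Warnaar skew Cauchy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux and Warnaar proved a skew Cauchy identity for a rational deformation $\mathsf R_\lambda(X;b)$ of the Macdonald polynomials. It contains their Pieri formula and their $\mathfrak{sl}_n$ $q$-Gauss sum. Their proof rests on a limit of Rains' Cauchy identity for skew elliptic interpolation functions. We prove the full identity from three textbook facts about Macdonald polynomials. The proof uses one first-order $q$-difference equation, a degree count and a substitution. It also shows that $\mathsf R_\lambda(X;b)$ is symmetric.

## 1. The theorem

We work over $\mathbb F=\mathbb Q(q,t)$. We regard $(z)_\infty=\prod_{k\ge0}(1-zq^k)$ as a power series in $z$ over $\mathbb F$. For a partition $\lambda$, put
$$(z)_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-1}t^{1-i}).$$

Let $P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$ be the skew Macdonald functions [M, VI.7]. They vanish unless $\mu\subseteq\lambda$, and they are homogeneous of degree $|\lambda|-|\mu|$. As in [LW], we normalise them by
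$$\mathsf P_{\lambda/\mu}=\frac{\eta_\lambda}{\eta_\mu}P_{\lambda/\mu},\qquad \mathsf Q_{\lambda/\mu}=\frac{\eta_\mu}{\eta_\lambda}Q_{\lambda/\mu},\qquad \eta_\lambda=\prod_{(i,j)\in\lambda}\frac{t^{i-1}}{1-q^{\lambda_i-j+1}t^{\lambda'_j-i}}.$$
The index $\lambda/0$ is abbreviated to $\lambda$. We write $f\big[\frac{a-c}{1-t}\big]$ for the image of a symmetric function $f$ under the homomorphism $p_r\mapsto(a^r-c^r)/(1-t^r)$.

Let $X_n=(x_1,\dots,x_n)$. The Lascoux–Warnaar functions are defined by $\mathsf R_{\lambda/\mu}(X_0;b)=\delta_{\lambda\mu}$ and
$$\mathsf R_{\lambda/\mu}(X_n;b)=\sum_\kappa\frac{(bx_n/t)_\kappa}{(bx_n)_\lambda}\,\mathsf P_{\lambda/\kappa}(x_n)\,\mathsf R_{\kappa/\mu}(X_{n-1};b).\tag{1}$$
This is [LW, (5.2)], with a misprinted pair of indices corrected. We do not assume that these functions are symmetric.

**Theorem** (Lascoux–Warnaar [LW, Theorem 5.1]). *Let $ab=cd$, let $X$ be a finite alphabet, and let $\mu,\nu$ be partitions. Then*
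$$\begin{aligned}
&\sum_\lambda\frac{(b/c)_\lambda}{(b/c)_\nu}\,\mathsf Q_{\lambda/\nu}\Big[\frac{a-c}{1-t}\Big]\,\mathsf R_{\lambda/\mu}(X;b)\\
&\qquad=\prod_{x\in X}\frac{(cx)_\infty(dx)_\infty}{(ax)_\infty(bx)_\infty}\;\sum_\lambda\frac{(b/c)_\mu}{(b/c)_\lambda}\,\mathsf Q_{\mu/\lambda}\Big[\frac{a-c}{1-t}\Big]\,\mathsf R_{\nu/\lambda}(X;d).
\end{aligned}\tag{2}$$

Put $u=b/c$, so that $b=cu$ and $d=au$. Both sides of (2) are power series in $X$ whose coefficients are polynomials in $a,c,u$. We may therefore treat $a,c,u$ as indeterminates. The appendix gives the routine passage to complex values.

## 2. Previous work and what is new

**The original proof.** Lascoux and Warnaar start from a terminating identity for skew Macdonald polynomials, which they cite as [R3, Corollary 3.8]. It comes from Rains' Cauchy identity for skew elliptic interpolation functions, which depends on the theory developed in [R2]. They specialise it, apply the $q$-Pfaff–Saalschütz sum, take a limit, and induct on $|X|$. They prove the symmetry of $\mathsf R_\lambda$ separately, from Rains' Sears transformation [R1]. I know of no other written proof of (2).

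**A possible second route.** D'Adderio and Romero [DR, Theorem 2.1] proved a commutation relation between Theta operators and plethystic translation. After a plethystic change of variables, it could replace the main step below. Its proof uses the five-term relation of Garsia and Mellit [GM] and a companion identity from the same paper. Those are proved using a theorem of Garsia, Haiman and Tesler [GHT] and the operator identities of [BGLX].

Olshanski [O] obtained a tableau formula for closely related rational functions, using interpolation Macdonald polynomials and an argument adapted from Rains.

**What is new.** The contribution of this note is a proof of (2) that uses none of these results. It needs no interpolation polynomials, evaluation symmetry, explicit Pieri coefficients or hypergeometric summation beyond the ordinary Cauchy identity. The main observation is that a conjugate of Macdonald's operator in $n$ variables, depending on a parameter $a$, becomes the corresponding operator in $n-1$ variables when $a=1/x_n$. This produces the branching rule (1) directly.

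**What is borrowed.** The two-sided degree count in Step 2 below is the idea of Garsia and Mellit [GM]. Their harder degree bound is here read off from an explicit formula. Conjugating Macdonald's operator by an infinite product is a standard device, as is adding an auxiliary alphabet to obtain a skew identity; compare [M, VI.3] and [M, I.5, Example 26].

## 3. Three textbook facts

Let $\Lambda_n$ be the ring of symmetric polynomials in $X_n$ over $\mathbb F$, and put
$$E_a=\prod_{i=1}^n\frac1{(ax_i)_\infty}\in\Lambda_n[[a]].$$
Operators on $\Lambda_n$ act coefficientwise on power series in $a,c,u$.

**(A) Branching** [M, VI.4, VI.7]. The $\mathsf P_\lambda(X_n)$ with $l(\lambda)\le n$ form a basis of $\Lambda_n$, and the others vanish. Moreover,
$$\mathsf P_\lambda(X_n)=\sum_\kappa\mathsf P_{\lambda/\kappa}(x_n)\,\mathsf P_\kappa(X_{n-1}).$$

**(B) The Cauchy identity** [M, VI.4, VI.7]. We have
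$$E_a\,\mathsf P_\nu=\sum_{\lambda\supseteq\nu}\mathsf Q_{\lambda/\nu}\Big[\frac{a-c}{1-t}\Big]\,E_c\,\mathsf P_\lambda.$$
Indeed, the definition of $Q_{\lambda/\nu}$ gives $P_\nu(X)\sum_\kappa P_\kappa(X)Q_\kappa(Y)=\sum_\lambda Q_{\lambda/\nu}(Y)P_\lambda(X)$. At $Y=\frac{a-c}{1-t}$, the Cauchy sum over $\kappa$ equals $E_a/E_c$.

**(C) Macdonald's operator** [M, VI.3, VI.4]. Let $T_i$ replace $x_i$ by $qx_i$. For $I\subseteq[n]=\{1,\dots,n\}$, put
$$A_I(X_n)=t^{\binom{|I|}2}\prod_{i\in I,\ j\in[n]\setminus I}\frac{tx_i-x_j}{x_i-x_j}.$$
Then the operator
$$D_n(u)=\sum_{I\subseteq[n]}(-ut^{1-n})^{|I|}A_I(X_n)\prod_{i\in I}T_i$$
acts on $\mathsf P_\lambda(X_n)$ as multiplication by $\prod_{i=1}^n(1-uq^{\lambda_i}t^{1-i})$.

## 4. The key formula

Define an operator $\Delta_u$ by $\Delta_u\mathsf P_\lambda=(u)_\lambda\mathsf P_\lambda$.

**Proposition.** *For every $n\ge0$ and every partition $\lambda$,*
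$$\Delta_u\big(E_a\,\mathsf P_\lambda(X_n)\big)=(u)_\lambda\,\frac{E_a}{E_{au}}\,\mathsf R_\lambda(X_n;au).\tag{3}$$
*In particular, $\mathsf R_\lambda(X_n;b)$ is symmetric in $X_n$.*

Lascoux and Warnaar obtain an equivalent formula as a consequence of their theorem [LW, (5.5)]. We prove it directly and then deduce the theorem from it.

*Proof.* Put
$$F^{(n)}_\lambda(a,u)=E_a^{-1}\,\Delta_u\big(E_a\,\mathsf P_\lambda(X_n)\big)\in\Lambda_n[[a,u]].$$

**Step 1: a $q$-difference equation in $u$.** Let $\pi_n(u)=\prod_{i=1}^n(1-ut^{1-i})$. Telescoping along each row of a partition $\kappa$ with $l(\kappa)\le n$ gives
$$\frac{(qu)_\kappa}{(u)_\kappa}=\frac1{\pi_n(u)}\prod_{i=1}^n(1-uq^{\kappa_i}t^{1-i}).$$
So (C) says that $\Delta_{qu}=\pi_n(u)^{-1}D_n(u)\Delta_u$. Since $E_a^{-1}T_iE_a=(1-ax_i)T_i$, it follows that
$$F^{(n)}_\lambda(a,qu)=M_n(a,u)\,F^{(n)}_\lambda(a,u),\qquad F^{(n)}_\lambda(a,0)=\mathsf P_\lambda(X_n),\tag{4}$$
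where
$$M_n(a,u)=\frac1{\pi_n(u)}\sum_{I\subseteq[n]}(-ut^{1-n})^{|I|}A_I(X_n)\prod_{i\in I}(1-ax_i)\,T_i.\tag{5}$$

Write $M_n(a,u)=1+\sum_{s\ge1}m_su^s$ and $F^{(n)}_\lambda(a,u)=\sum_{r\ge0}f_ru^r$. The equation in (4) becomes the recursion
$$(q^r-1)f_r=\sum_{s=1}^r m_sf_{r-s}.\tag{6}$$
Thus a power series solution of an equation of this form is determined by its constant term.

**Step 2: $F^{(n)}_\lambda(a,u)/(u)_\lambda$ depends only on the product $au$.** Consider a monomial $a^ku^r$ occurring in this series.

By (5), $m_s$ is a polynomial in $a$ of degree at most $s$. By (6) and induction, $f_r$ is a polynomial in $a$ of degree at most $r$. Multiplying by $1/(u)_\lambda\in\mathbb F[[u]]$ can only raise the exponent of $u$. Hence $k\le r$.

On the other hand, (B) with $c=0$ gives
$$\frac{F^{(n)}_\lambda(a,u)}{(u)_\lambda}=E_a^{-1}\sum_{\kappa\supseteq\lambda}a^{|\kappa|-|\lambda|}\,\frac{(u)_\kappa}{(u)_\lambda}\,\mathsf Q_{\kappa/\lambda}\Big[\frac1{1-t}\Big]\,\mathsf P_\kappa(X_n).$$
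Here $(u)_\kappa/(u)_\lambda$ is a polynomial in $u$ of degree $|\kappa|-|\lambda|$. Multiplying by $E_a^{-1}$ can only raise the exponent of $a$. Hence $r\le k$.

Therefore $k=r$, and there is a series $S^{(n)}_\lambda(b)\in\Lambda_n[[b]]$ with
$$F^{(n)}_\lambda(a,u)=(u)_\lambda\,S^{(n)}_\lambda(au).\tag{7}$$

**Step 3: set $a=1/x_n$.** Let $n\ge1$ and $z=x_n$. Each $f_r$ and each $m_s$ is a polynomial in $a$, so we may substitute $a=1/z$ in both sides of (4), after the shifts have been applied.

The terms of (5) with $n\in I$ disappear, because they contain the factor $1-az$. The remaining terms do not shift $z$, so their shifts commute with the substitution. In these terms, each $i\in I$ contributes the factor
$$\frac{tx_i-z}{x_i-z}\Big(1-\frac{x_i}z\Big)=1-\frac{tx_i}z,$$
and what is left of $A_I(X_n)$ is $A_I(X_{n-1})$. We also have
$$ut^{1-n}=(u/t)\,t^{1-(n-1)},\qquad \pi_n(u)=(1-u)\,\pi_{n-1}(u/t).$$
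Hence $H(u)=F^{(n)}_\lambda(1/z,u)$ satisfies
$$H(qu)=\frac1{1-u}\,M_{n-1}(t/z,u/t)\,H(u).\tag{8}$$
In this equation $z$ is a constant.

By (4) in $n-1$ variables, each series $(u)_\infty F^{(n-1)}_\kappa(t/z,u/t)$ also satisfies (8). Its constant term is $\mathsf P_\kappa(X_{n-1})$, whereas $H(0)=\mathsf P_\lambda(X_n)$. So (A) and the uniqueness from Step 1 give
$$F^{(n)}_\lambda(1/z,u)=(u)_\infty\sum_\kappa\mathsf P_{\lambda/\kappa}(z)\,F^{(n-1)}_\kappa(t/z,u/t).$$

On both sides, the two arguments of $F$ have product $u/z$. Put $u=bz$ and apply (7):
$$S^{(n)}_\lambda(b)=(bz)_\infty\sum_\kappa\frac{(bz/t)_\kappa}{(bz)_\lambda}\,\mathsf P_{\lambda/\kappa}(z)\,S^{(n-1)}_\kappa(b).$$
Apart from the factor $(bz)_\infty$, this is the recursion (1) with $\mu=0$. Since $S^{(0)}_\lambda=\delta_{\lambda0}$, induction on $n$ gives $S^{(n)}_\lambda(b)=E_b^{-1}\,\mathsf R_\lambda(X_n;b)$. Together with (7), this proves (3). ∎

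## 5. Proof of the theorem

Recall that $b=cu$ and $d=au$. Put
$$W_{\lambda\nu}=\frac{(u)_\lambda}{(u)_\nu}\,\mathsf Q_{\lambda/\nu}\Big[\frac{a-c}{1-t}\Big],\qquad Z(X)=\prod_{x\in X}\frac{(cx)_\infty(dx)_\infty}{(ax)_\infty(bx)_\infty}.$$
The polynomial $W_{\lambda\nu}$ is homogeneous of degree $|\lambda|-|\nu|$ in $(a,c)$, so all the sums below converge formally.

Apply $\Delta_u$ to (B) and use (3) on both sides:
$$(u)_\nu\,\frac{E_a}{E_d}\,\mathsf R_\nu(X;d)=\sum_\lambda\mathsf Q_{\lambda/\nu}\Big[\frac{a-c}{1-t}\Big]\,(u)_\lambda\,\frac{E_c}{E_b}\,\mathsf R_\lambda(X;b).$$
In other words,
$$\sum_\lambda W_{\lambda\nu}\,\mathsf R_\lambda(X;b)=Z(X)\,\mathsf R_\nu(X;d).\tag{9}$$
This is the case $\mu=0$ of (2).

For the general case, take a second alphabet $Y=(y_1,\dots,y_m)$. Iterating the definition (1) gives
$$\mathsf R_\lambda(Y,X;b)=\sum_\mu\mathsf R_{\lambda/\mu}(X;b)\,\mathsf R_\mu(Y;b).$$
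Now use (9), first for the alphabet $(Y,X)$ and then for $Y$:
$$\begin{aligned}
\sum_\mu\Big(\sum_\lambda W_{\lambda\nu}\,\mathsf R_{\lambda/\mu}(X;b)\Big)\mathsf R_\mu(Y;b)
&=Z(X)\,Z(Y)\,\mathsf R_\nu(Y,X;d)\\
&=Z(X)\sum_\lambda\mathsf R_{\nu/\lambda}(X;d)\,Z(Y)\,\mathsf R_\lambda(Y;d)\\
&=\sum_\mu\Big(Z(X)\sum_\lambda W_{\mu\lambda}\,\mathsf R_{\nu/\lambda}(X;d)\Big)\mathsf R_\mu(Y;b).
\end{aligned}$$

If $l(\mu)>m$, then $\mathsf R_\mu(Y;b)=0$ by (3). If $l(\mu)\le m$, then (1) and (A) show that $\mathsf R_\mu(Y;b)$ equals $\mathsf P_\mu(Y)$ plus terms of higher degree in $Y$. These $\mathsf P_\mu(Y)$ are linearly independent. We may therefore equate the coefficients of $\mathsf R_\mu(Y;b)$ for $l(\mu)\le m$, which gives (2) for those $\mu$. Since $m$ is arbitrary, the theorem follows. ∎

**Special cases.** Equation (9) is the Pieri formula [LW, Corollary 5.2]. To obtain the $q$-Gauss sum, use Macdonald's evaluation [M, VI (6.17)]:
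$$\mathsf Q_\lambda\Big[\frac{a-c}{1-t}\Big]=\prod_{(i,j)\in\lambda}(a-cq^{j-1}t^{1-i}).\tag{10}$$
Taking $\nu=0$ and $(u,a,c)=\big(\alpha,\frac\gamma{\alpha\beta},\frac\gamma\alpha\big)$ in (9) gives the $\mathfrak{sl}_n$ $q$-Gauss sum [LW, Corollary 5.4]:
$$\sum_\lambda\Big(\frac\gamma{\alpha\beta}\Big)^{|\lambda|}(\alpha)_\lambda(\beta)_\lambda\,\mathsf R_\lambda(X;\gamma)=\prod_{x\in X}\frac{(\gamma x/\alpha)_\infty\,(\gamma x/\beta)_\infty}{(\gamma x)_\infty\,(\gamma x/\alpha\beta)_\infty}.$$

## Appendix: complex parameters

The theorem is stated in [LW] without a region of convergence. We supply one for completeness. Nothing above depends on it.

Let $0<|q|<1$ and $t\ne0$, with $q^it^j\ne1$ for all $i\ge0$ and $j\ge1$. Fix $a,c,u\in\mathbb C$ and $n\ge1$. Put $N=n+l(\mu)+l(\nu)$ and $\tau=\max(1,|t|^{n-1})$. Let $\Omega$ be the set of $X\in\mathbb C^n$ such that, for every $i$,

- $\tau|ax_i|<1$, and
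- neither $bx_i$ nor $dx_i$ equals $q^{-j}t^k$ with $j\ge0$ and $0\le k<N$.

**Claim.** *The left side of (2) converges absolutely on $\Omega$, and (2) holds there.*

*Proof.* A partition $\lambda$ contributes only if it arises from $\mu$ by adding $n$ horizontal strips. So $l(\lambda)\le N$ and $\lambda_{n+i}\le\mu_i$.

For partitions of length at most $N$, consider the denominator of $\eta_\lambda$ and the Pieri and branching coefficients $\varphi,\psi$ of [M, VI (6.24)]. Each is a product of nonzero factors $(1-q^it^j)^{\pm1}$ with $i\ge0$ and $0\le j\le N$, in which each pair $(i,j)$ occurs a bounded number of times. So they are bounded, and bounded away from zero.

Similarly, $(u)_\lambda/(u)_\nu$ is bounded for $\lambda\supseteq\nu$, and the ratios in (1) are bounded locally uniformly on $\Omega$. Hence, for every $\xi>\max_i|x_i|$,
$$\mathsf R_{\lambda/\mu}(X;b)=O\big((\tau\xi)^{|\lambda|}\big)$$
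locally uniformly, since the number of terms in the iterated sum (1) is polynomially bounded in $|\lambda|$.

Next, $\mathsf Q_{\lambda/\nu}=\sum_\kappa\mathsf f^\lambda_{\nu\kappa}\mathsf Q_\kappa$, where $\mathsf f^\lambda_{\nu\kappa}$ is the coefficient of $\mathsf P_\lambda$ in $\mathsf P_\nu\mathsf P_\kappa$. The sum runs over the boundedly many $\kappa\subseteq\lambda$ with $|\kappa|=|\lambda|-|\nu|$. Its coefficients are bounded by the Pieri rule, because $\mathsf P_\nu$ is a fixed polynomial in the one-row functions $Q_{(r)}$. So (10) gives
$$W_{\lambda\nu}=O(\rho^{|\lambda|})\qquad\text{for every }\rho>|a|.$$

The series therefore converges absolutely and locally uniformly on $\Omega$. This set is open, connected and contains $0$. Both sides of (2) are holomorphic on it, and by Section 5 they have the same Taylor series at $0$. ∎
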